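\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}

\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Geodesics and one derivation]{Isometry-invariant geodesics and\\
one derivation of the minimal model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Papadima and P\u{a}unescu showed that every isometry of a homologically
homogeneous closed manifold has a non-trivial invariant geodesic. We give
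a short proof, in which one derivation of the minimal model and a parity
argument replace the theory of algebraic groups. Two of the three
conditions imposed on the factors of the cohomology turn out to be
superfluous, and the third is needed for one factor only.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Complete intersections and their models.}
A \emph{weighted artinian complete intersection} ($WACI$) is a graded algebra
\[
\A=\Q[x_1,\dots,x_n]/(f_1,\dots,f_n)\, ,
\]
where the degrees $|x_i|$ are positive and even, and $f_1,\dots,f_n$ is a
regular sequence of homogeneous elements. A relation with non-zero linear
part can be removed together with one variable, so we always assume that
no $f_i$ has a linear part. The Koszul complex
\begin{equation}
\label{eq:koszul}
\K(\A)=\Q[x_1,\dots,x_n]\otimes\Lambda(y_1,\dots,y_n)\, ,
\qquad dx_i=0\, ,\quad dy_i=f_i\, ,
\end{equation}
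with $|y_i|=|f_i|-1$, is then a minimal Sullivan algebra. By regularity,
its cohomology is $\A$. For $q$ odd, the \emph{pseudo-homotopy group}
$\pi_1^q(\A)$ is the span of those $y_i$ which have degree $q$; see
\cite{HS} and \cite[\S 2.1]{PP}.

The following notions come from \cite{PP}.

\begin{definition}
\label{def:hh}
A $WACI$ $\A$ is \emph{simple} when
\begin{enumerate}
\item[(i)] it has no non-zero derivation of negative degree;
\item[(ii)] its derivations of degree zero form a one-dimensional space;
\item[(iii)] $\dim\pi_1^q(\A)=1$, for the largest $q$ with
$\pi_1^q(\A)\ne0$.
\end{enumerate}
A $1$-connected closed manifold $M$ of positive dimension is
\emph{homologically homogeneous} ($HH$) when
$H^*(M,\Q)\cong\A_1\otimes\dots\otimes\A_s$, with each $\A_j$ a simple $WACI$.
\end{definition}

Equal rank homogeneous spaces $G/K$ of compact connected Lie groups are
$HH$, and many other examples are constructed in \cite{PP}.

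\subsection{Invariant geodesics.}
Let $a$ be an isometry of a $1$-connected closed Riemannian manifold $M$.
A geodesic $\gamma$ is \emph{$a$-invariant} if
$a(\gamma(x))=\gamma(x+t)$ for some $t$ and all $x$, and
\emph{non-trivial} if it is not constant. The study of such geodesics
goes back to Grove \cite{G1,G2}. Grove and Halperin \cite{GH} established
their existence when $M$ is odd-dimensional or rationally hyperbolic.
An $HH$ manifold is neither. Papadima dealt with the spaces $G/K$ for $K$
a maximal torus and for $G$ simple (see the account in \cite[\S 1.2]{PP}),
and these cases were subsumed by the main result of \cite{PP}.

\begin{theorem}[Papadima--P\u{a}unescu]
\label{thm:pp}
Every isometry $a$ of an $HH$ manifold, with respect to any Riemannian
metric, has a non-trivial $a$-invariant geodesic.
\end{theorem}

Our proof gives the following stronger statement at no extra cost.

\begin{theorem}
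\label{thm:main}
Let $M$ be a $1$-connected closed Riemannian manifold with minimal model
$\K(\A)\otimes(\Lambda W,d)$, where $(\Lambda W,d)$ is any minimal
Sullivan algebra and $\A$ is a $WACI$ with $\dim\pi_1^q(\A)=1$ for some
odd $q$. Then every isometry $a$ of $M$ has a non-trivial $a$-invariant
geodesic.
\end{theorem}

The argument of \cite{PP}, which is the only earlier proof of
Theorem~\ref{thm:pp} that we know, runs as follows. It constructs an
algebraic representation of the automorphism group of $H^*(M,\C)$ and
matches it with the action of self-equivalences on homotopy. It then uses
(i) and (ii) to show that the identity component of this group is a torus.
Finally, it applies the theory of weights and the Gauss Lemma.

We keep three ideas from that proof: Grove's criterion is tested on one
odd homotopy group, the grading of a factor is conjugated by an
automorphism, and the contradiction comes from a binomial factor of a
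characteristic polynomial. Gradings of minimal models had also been used
by Body and Douglas \cite{BD}, to study the uniqueness of product
decompositions. The new point is Lemma~\ref{lem:der}. Since the
differential is decomposable, \emph{every} degree zero derivation of the
model preserves the line in homotopy contributed by $\A$. There is thus no
need to determine the derivations, or the automorphisms, of anything.

\section{Proof of the theorems}

As in \cite{PP}, the geometry enters only through Grove's criterion.

\begin{theorem}[Grove \cite{G1,G2}]
\label{thm:grove}
If an isometry $a$ of a $1$-connected closed Riemannian manifold $M$ has no
non-trivial invariant geodesic, then $\id-a_*$ is an automorphism of
$\pi_q(M)$, for every $q$.
\end{theorem}

We shall see that, in the situation of Theorem~\ref{thm:main}, the
determinant of $\id-a_*$ on $\pi_q(M)/\text{torsion}$ is even.

\subsection{Minimal models.}
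We use the basic facts of Sullivan's theory; see \cite{S} or
\cite[\S\S 12--15]{FHT}. The minimal model of $M$ is a quasi-isomorphism
from a minimal Sullivan algebra $(\Lambda V,d)$ to the algebra
$A_{PL}(M)$ of rational polynomial forms. The image of $d$ consists of
decomposable elements, and $V^q\cong\Hom(\pi_q(M),\Q)$. A self-homotopy
equivalence $g$ of $M$ is represented by an automorphism of
$(\Lambda V,d)$, whose action on $V^q$ modulo decomposables is dual to
$g_*$.

The next fact is well known \cite{S}. Together with condition (iii) for
$\A=\A_1$, it shows that Theorem~\ref{thm:pp} is a special case of
Theorem~\ref{thm:main}.

\begin{lemma}
\label{lem:model}
If $H^*(M,\Q)\cong\A_1\otimes\dots\otimes\A_s$, with each $\A_j$ a $WACI$,
then $M$ has minimal model $\K(\A_1)\otimes\dots\otimes\K(\A_s)$.
\end{lemma}

\begin{proof}
Send each even generator $x_i$ to a cocycle of $A_{PL}(M)$ representing its
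class. Each relation $f_i$ goes to a coboundary; send $y_i$ to a primitive
of it. The resulting map induces the given isomorphism in cohomology.
\end{proof}

\subsection{A line in homotopy.}
From now on, $M$, $\A$ and $q$ are as in Theorem~\ref{thm:main}. Write
$\K(\A)=\Lambda U$ and $V=U\oplus W$, so that $V^q=\Q y\oplus W^q$, where
$y$ is the only $y_i$ of degree $q$. Dually,
\[
\pi_q(M)\otimes\Q=L\oplus C\, ,
\]
where the line $L$ is the annihilator of $W^q$, and $C$ is the annihilator
of $y$.

An automorphism or a degree zero derivation $\theta$ of $\Lambda V$
preserves decomposables, so it induces an endomorphism of $V^q$. Let
$\theta_\#$ be the transposed endomorphism of $\pi_q(M)\otimes\Q$.

\begin{lemma}
\label{lem:der}
If $\theta$ is a degree zero derivation of $\Lambda V$ which commutes with
$d$, then $\theta_\#L\subset L$.
\end{lemma}

\begin{proof}
We must show that $y$ has coefficient zero in $\theta w$, for $w\in W^q$.
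Let $p\colon(\Lambda V,d)\to(\Lambda U,d)$ be the projection which kills
$W$. By minimality, $dw$ is a sum of products of at least two elements of
$W$. By the Leibniz rule, every term of $\theta(dw)$ retains a factor from
$W$. Hence
\[
d(p\,\theta w)=p\,\theta(dw)=0\, .
\]
Since $q$ is odd, $H^q(\Lambda U)=\A^q=0$. So $p\,\theta w$ is a
coboundary, and is therefore decomposable.
\end{proof}

\begin{lemma}
\label{lem:line}
If $g$ is a self-homotopy equivalence of $M$, then either $g_*L=L$ or
$g_*L\subset C$.
\end{lemma}

\begin{proof}
Define a derivation $E$ of $\Lambda V$ by
\[
Ex_i=|x_i|\,x_i\, ,\qquad Ey_i=|f_i|\,y_i\, ,\qquad E(W)=0\, .
\]
It commutes with $d$, since $Ef_i=|f_i|\,f_i$. Moreover $E_\#=(q+1)P$,
where $P$ is the projection onto $L$ along $C$.

Let the automorphism $\varphi$ represent $g$, so that $\varphi_\#=g_*$.
Lemma~\ref{lem:der}, applied to $\theta=\varphi E\varphi^{-1}$, shows that
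$g_*^{-1}Pg_*$ preserves $L$. Therefore
\[
P(g_*L)\subset g_*L\cap L\, .
\]
If the lines $g_*L$ and $L$ are distinct, the right-hand side is zero, and
so $g_*L\subset\ker P=C$.
\end{proof}

\subsection{End of proof of Theorem~\ref{thm:main}.}
Let $a$ be an isometry, and let $T=a_*$ be the induced automorphism of the
lattice $\Gamma=\pi_q(M)/\text{torsion}$. Lemma~\ref{lem:line} applies to
every power of $a$. By the lemma below, $\id-T$ is then not an
automorphism of $\Gamma$, and Theorem~\ref{thm:grove} provides the desired
geodesic.

\begin{lemma}
\label{lem:even}
Let $T$ be an automorphism of a free abelian group $\Gamma$ of finite rank,
and let $\Gamma\otimes\Q=L\oplus C$, with $\dim L=1$. Suppose that, for
every $m\ge1$, either $T^mL=L$ or $T^mL\subset C$. Then $\det(\id-T)$ is
even.
\end{lemma}

\begin{proof}
Let $v$ generate $L\cap\Gamma\cong\Z$. We first note:
\begin{itemize}
\item[$(*)$] if $h(T)v=0$ with $0\ne h\in\Z[z]$, then $T^mv\notin C$ for
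some $m$ with $1\le m\le\deg h$.
\end{itemize}
Indeed, $T$ is invertible, so we may divide $h$ by a power of $z$ and
assume that $h(0)\ne0$. Then $v$, which is not in $C$, is a rational
combination of $Tv,\dots,T^{\deg h}v$.

The characteristic polynomial $\chi\in\Z[z]$ of $T$ satisfies
$\chi(T)v=0$. By $(*)$, there is a least $r\ge1$ with $T^rv\notin C$. Then
$T^rL=L$, so $T^r$ restricts to an automorphism of $L\cap\Gamma$, and
$T^rv=\varepsilon v$ with $\varepsilon=\pm1$.

Divide $\chi$ by $z^r-\varepsilon$ in $\Z[z]$. The remainder annihilates
$v$ and has degree less than $r$, so it is zero by $(*)$. Thus
$\det(\id-T)=\chi(1)$ is a multiple of $1-\varepsilon\in\{0,2\}$.
\end{proof}

This completes the proof of Theorems~\ref{thm:main} and~\ref{thm:pp}.

\section{Manifolds which are not $HH$}

The factor $(\Lambda W,d)$ in Theorem~\ref{thm:main} need not be formal,
and it may have cohomology in odd degrees. Since the minimal model of a
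product is the tensor product of the minimal models,
Lemma~\ref{lem:model} and Theorem~\ref{thm:main} give the following.

\begin{corollary}
Let $X$ be an $HH$ manifold, and let $N$ be any $1$-connected closed
manifold. For every Riemannian metric on $X\times N$, product or not,
every isometry has a non-trivial invariant geodesic.
\end{corollary}

\begin{remark}
The vanishing of $\A^q$ is essential for the parity argument. The
diffeomorphism $(u,w)\mapsto(uw,u^{-1})$ of the group $S^3\times S^3$ acts
on $\pi_3=\Z^2$ by a matrix $T$ with characteristic polynomial $z^2-z+1$.
Here $\det(\id-T)=1$, although each factor contributes exactly one line
to $\pi_3\otimes\Q$.
\end{remark}

\end{document}
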